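\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{question}{Question}
\newcommand{\ZT}{\mathbb T}
\newcommand{\ZI}{\mathbb I}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\OSC}{OSC}

\begin{document}

\title[A short proof of the Fatou type criterion]
{A short proof of the Fatou type criterion for integrals with general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Karagulyan and Safaryan, the convolutions of all bounded measures
with an approximate identity $\{\varphi_r\}$ converge almost everywhere in regions of
width $\lambda(r)$ exactly when $\limsup_{r\to1}\lambda(r)\|\varphi_r\|_\infty<\infty$.
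We derive the pointwise form of this criterion stated in Safaryan's thesis from one
application of Fubini's theorem and one of Baire's. The kernels may change sign.
The same argument gives the maximal estimate of the thesis and exact criteria in
$L^p$, $1<p\le\infty$, for every approximate identity.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of the subject is the following result of Fatou \cite{Fat}.

\begin{OldTheorem}[Fatou, 1906]
Let $\mu$ have bounded variation on the circle and a finite derivative at $x$. Then the
Poisson integral of $d\mu$ has the non-tangential limit $\mu'(x)$ at $e^{ix}$.
\end{OldTheorem}

Littlewood \cite{Lit} showed that tangential approach cannot be allowed, even almost
everywhere and for bounded functions. For other kernels the situation is different.
Sj\"ogren \cite{Sjo} and R\"onning \cite{Ron} found tangential convergence regions for the
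normalized square root of the Poisson kernel, Brundin \cite{Bru} simplified their proofs, and
Carlsson \cite{Car} treated a large class of non-negative kernels. Karagulyan and Safaryan
\cite{KS} determined the exact regions in the following general setting.

Let $\ZT=\mathbb R/2\pi\mathbb Z$. Functions on $\ZT$ are identified with periodic functions on
the line, and $\ZI_E$ is the indicator of a set $E$.

\begin{definition}
Bounded real Borel functions $\varphi_r$ on $\ZT$, $0<r<1$, form an \emph{approximate identity} if,
with $\varphi_r^*(x)=\sup_{|x|\le|t|\le\pi}|\varphi_r(t)|$,
\begin{itemize}
\item[$\Phi1.$] $\int_\ZT\varphi_r(t)\,dt\to1$ as $r\to1$;
\item[$\Phi2.$] $\varphi_r^*(x)\to0$ as $r\to1$, for $0<|x|\le\pi$;
\item[$\Phi3.$] $C=\sup_r\|\varphi_r^*\|_1<\infty$.
\end{itemize}
A bounded function $\psi\ge0$ is \emph{unimodal} if it is non-decreasing on $[-\pi,0]$ and
non-increasing on $[0,\pi]$. An approximate identity is \emph{regular} if every $\varphi_r$ is unimodal.
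\end{definition}

The letter $C$ always denotes the constant in $\Phi3$. For kernels, $\|\cdot\|_\infty$ is the
pointwise supremum. We assume that for $\varphi_r$ it equals the essential supremum. This
convention is implicit in \cite{KS,Thesis} and can be achieved by truncation on a null set.

A function $\mu$ of bounded variation on a period defines a real measure $d\mu$ on $\ZT$; we do not
require $\mu$ itself to be periodic. Put
\[
\Phi_r(y,d\mu)=\int_\ZT\varphi_r(y-t)\,d\mu(t),\qquad \Phi_r(y,f)=\Phi_r(y,f\,dt).
\]
Fix a function $\lambda(r)>0$ that tends to $0$ as $r\to1$, and let $\lambda(r,x)$ be the arc
$[x-\lambda(r),x+\lambda(r)]$. A family $F_r$ is \emph{$\lambda(r)$-convergent} at $x$ to $A$ if
$\sup_{y\in\lambda(r,x)}|F_r(y)-A|\to0$ as $r\to1$.

\begin{question}
For which $\lambda$ are the integrals $\Phi_r$ of all measures, or of all functions in $L^p(\ZT)$,
$\lambda(r)$-convergent almost everywhere?
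\end{question}

For measures and for $L^1$ the answer is that
\[
\Pi(\lambda,\varphi)=\limsup_{r\to1}\lambda(r)\|\varphi_r\|_\infty
\]
must be finite. This is the central result of Safaryan's thesis \cite{Thesis}, where it consists of
the three theorems below, with the same numbers. Call $\mu$ \emph{strongly differentiable}
at $x$ if, for some $c$, the variation function of $\mu(t)-ct$ has derivative zero at $x$. Then
$c=\mu'(x)$. By Lebesgue's theorem almost every point has this property, and for $d\mu=f\,dt$ every
Lebesgue point of $f$ has it.

\begin{theorem}[see \cite{KS,Thesis}]\label{T1}
Suppose that $\{\varphi_r\}$ is regular and $\Pi(\lambda,\varphi)<\infty$. Then
$\Phi_r(\cdot,d\mu)$ is $\lambda(r)$-convergent to $\mu'(x)$ at every point $x$ where $\mu$ is
differentiable.
\end{theorem}

\begin{theorem}[see \cite{KS,Thesis}]\label{T2}
For any approximate identity with $\Pi(\lambda,\varphi)<\infty$, the same conclusion holds at every
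point where $\mu$ is strongly differentiable.
\end{theorem}

\begin{theorem}[see \cite{Thesis}; \cite{KS} for $\varphi_r\ge0$]\label{T3}
For any approximate identity with $\Pi(\lambda,\varphi)=\infty$, some $f\in L^1(\ZT)$ satisfies
\begin{equation}\label{div}
\limsup_{r\to1}\ \sup_{y\in\lambda(r,x)}\Phi_r(y,f)=+\infty\qquad\text{for every }x\in\ZT.
\end{equation}
\end{theorem}

Our main purpose is to give a short proof of these three theorems. It is contained in
Sections \ref{S2} and \ref{S3}. The rest of the paper uses the same lemmas to recover, in stronger
form, the other theorems of \cite[Chapter 1]{Thesis}. Let $q=p/(p-1)$ and
\begin{gather*}
\Phi^*_\lambda(x,f)=\sup_{0<r<1}\ \sup_{|y-x|<\lambda(r)}|\Phi_r(y,f)|,\qquad
Mf(x)=\sup_{s>0}\frac1{2s}\int_{x-s}^{x+s}|f(t)|\,dt,\\
\varphi_*(r)=\sup_{|t|\le\pi}|t|\varphi_r^*(t).
\end{gather*}

\begin{theorem}[see \cite{Saf,Thesis}]\label{T4}
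Let $1\le p<\infty$. If $K=\sup_r\lambda(r)\|\varphi_r\|_q^p$ is finite, then
\[
\Phi_\lambda^*(x,f)\le\bigl((4K)^{1/p}+3C\bigr)\bigl(M|f|^p(x)\bigr)^{1/p},
\qquad f\in L^p(\ZT),\quad x\in\ZT,
\]
and hence $\Phi^*_\lambda$ has weak type $(p,p)$. The hypothesis holds whenever
$\sup_r\lambda(r)\|\varphi_r\|_\infty\varphi_*(r)^{p-1}<\infty$.
\end{theorem}

\begin{theorem}\label{T5}
Let $1<p<\infty$. If $\limsup_{r\to1}\lambda(r)\|\varphi_r\|_q^p<\infty$, then for every
$f\in L^p(\ZT)$ the family $\Phi_r(\cdot,f)$ is $\lambda(r)$-convergent to $f(x)$ almost everywhere.
Otherwise some $f\in L^p(\ZT)$ satisfies \eqref{div}.
\end{theorem}

The condition in Theorem \ref{T5} is Carlsson's \cite{Car}. Safaryan \cite{Saf} showed that it is
sufficient for arbitrary kernels. He proved a converse under an extra hypothesis on the kernels and
left the exact condition open in his final remarks. Exact conditions in $L^p$ on metric measure spaces
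were studied afterwards by Karagulyan, Katkovskaya and Krotov \cite{KKK}. We know that paper only
from its abstract, and so we claim no priority for Theorem \ref{T5}.

For bounded functions the relevant quantity is
\[
\Gamma=\lim_{\delta\to0}\ \limsup_{r\to1}\ \sup_{|e|\le\delta\lambda(r)}\int_e|\varphi_r(t)|\,dt,
\]
where $e$ runs over measurable subsets of $\ZT$.

\begin{theorem}\label{T6}
If $\Gamma=0$ and $f\in L^\infty(\ZT)$, then $\Phi_r(\cdot,f)$ is $\lambda(r)$-convergent to $f(x)$ at
every Lebesgue point $x$ of $f$. If $\Gamma>0$, there is a measurable set $E$ such that
\[
\limsup_{r\to1}\ \OSC_{y\in\lambda(r,x)}\Phi_r(y,\ZI_E)\ge\Gamma\qquad\text{for every }x\in\ZT,
\]
where $\OSC$ denotes the supremum minus the infimum.
\end{theorem}

For even regular kernels the supremum over $e$ is attained on an interval centered at $0$. Thus
$\Gamma$ is then the quantity $\Pi_\infty$ of \cite{Thesis}, and Theorem \ref{T6} contains
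Theorems 1.5 and 1.6 there.

Several ingredients of the proofs are borrowed. Writing a monotone kernel as a superposition of
indicators is classical; see \cite[Chapter III, \S2]{Ste}. It amounts to the integration by parts in
the usual proof of Fatou's theorem, and \cite{KS} uses a discrete form of it. Periodic test functions
with period comparable to $\lambda(r)$ come from \cite{KS}. The use of H\"older's inequality near the
origin follows \cite{Bru,Saf}. The category method is that of Banach and Steinhaus \cite{BS} and, for
spaces of sets, of Saks \cite{Saks}. What we add is the observation that one estimate,
Lemma \ref{L1}, gives convergence and also controls the cancellation in the counterexamples, after
which no inductive construction is needed.

\section{Auxiliary lemmas}\label{S2}

Arcs may be open, closed or half-open, and may reduce to a point or fill the circle.

\begin{lemma}\label{L1}
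Let $\psi$ be unimodal and vanish for $\delta<|t|\le\pi$, where $0<\delta\le\pi$. Suppose that a finite real
measure $d\nu$ satisfies $|\int_Id\nu|\le A|I|+B$ for all arcs $I$ with
$y\in I\subset[y-\delta,y+\delta]$. Then
\[
\Bigl|\int_\ZT\psi(y-t)\,d\nu(t)\Bigr|\le A\|\psi\|_1+B\|\psi\|_\infty .
\]
\end{lemma}

\begin{proof}
For $0<s<\|\psi\|_\infty$ the set $I_s=\{t:\psi(y-t)>s\}$ is such an arc. By Fubini's theorem,
\[
\int_\ZT\psi(y-t)\,d\nu(t)=\int_0^{\|\psi\|_\infty}\Bigl(\int_{I_s}d\nu\Bigr)ds,
\qquad \int_0^{\|\psi\|_\infty}|I_s|\,ds=\|\psi\|_1.\qedhere
\]
\end{proof}

\begin{lemma}\label{L2}
Let $\psi_r\le\varphi_r^*$ be unimodal functions with
$\limsup_{r\to1}\lambda(r)\|\psi_r\|_\infty<\infty$. If $\nu$ has bounded variation and $\nu'(x)=0$,
then $\int_\ZT\psi_r(y-t)\,d\nu(t)\to0$ as $r\to1$, uniformly in $y\in\lambda(r,x)$.
\end{lemma}

\begin{proof}
Take $x=0$. Given $\varepsilon>0$, choose $0<\delta<1$ with $|\nu(t)-\nu(0)|\le\varepsilon|t|$ for
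$|t|<3\delta$. The one-sided limits of $\nu$ obey the same bound. Let $|y|\le\lambda(r)<\delta$. An
interval $I\subset[y-\delta,y+\delta]$ with endpoints $\alpha\le y\le\beta$ then satisfies
\[
\Bigl|\int_Id\nu\Bigr|\le\varepsilon(|\alpha|+|\beta|)\le\varepsilon\bigl(|I|+2\lambda(r)\bigr).
\]
Apply Lemma \ref{L1} to $\psi_r\ZI_{[-\delta,\delta]}$, and bound the rest of $\psi_r$ by
$\varphi_r^*(\delta)$. This gives
\[
\Bigl|\int_\ZT\psi_r(y-t)\,d\nu(t)\Bigr|
\le\varepsilon\bigl(C+2\lambda(r)\|\psi_r\|_\infty\bigr)+\varphi_r^*(\delta)\int_\ZT|d\nu| .
\]
Let $r\to1$, using $\Phi2$, and then let $\varepsilon\to0$.
\end{proof}

For $0<a\le\pi$ put $\psi_{r,a}=\min\{\varphi_r^*,\varphi_r^*(a)\}$. This function is unimodal and
majorizes $|\varphi_r(t)|$ for $a\le|t|\le\pi$. Since $\varphi_r^*\ge\varphi_r^*(a)$ on $[-a,a]$,
\begin{equation}\label{cap}
\|\psi_{r,a}\|_1\le C,\qquad \|\psi_{r,a}\|_\infty=\varphi_r^*(a)\le\frac C{2a}.
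\end{equation}

\begin{lemma}\label{L3}
If $h\in L^1(\ZT)$ has period $2a=2\pi/n$ with $n\in\mathbb N$, then
\[
\int_{a\le|t|\le\pi}|\varphi_r(t)h(y-t)|\,dt\le\frac C\pi\|h\|_1,\qquad y\in\ZT.
\]
\end{lemma}

\begin{proof}
An arc $I$ is covered by at most $1+|I|/(2a)$ periods, so that
$\int_I|h|\le(|I|+2a)\|h\|_1/(2\pi)$. Now use Lemma \ref{L1} with $\psi=\psi_{r,a}$ and $\delta=\pi$,
together with \eqref{cap}.
\end{proof}

\section{The case of bounded measures and $L^1$}\label{S3}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Put $\nu(t)=\mu(t)-\mu'(x)t$. By $\Phi1$ it is enough to show that $\Phi_r(\cdot,d\nu)$ is
$\lambda(r)$-convergent to $0$ at $x$. In Theorem \ref{T1} this is Lemma \ref{L2} with
$\psi_r=\varphi_r$. In Theorem \ref{T2} the variation function $V$ of $\nu$ has $V'(x)=0$, and
\[
|\Phi_r(y,d\nu)|\le\int_\ZT\varphi_r^*(y-t)\,dV(t),
\]
so Lemma \ref{L2} applies with $\psi_r=\varphi_r^*$.
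\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write
\[
m_r(f)=\inf_{x\in\ZT}\ \sup_{y\in\lambda(r,x)}\Phi_r(y,f).
\]
We first find functions of norm one for which $m_r$ is large. Consider any $r$ with
$\lambda=\lambda(r)\le\pi$ and $\lambda\|\varphi_r\|_\infty>2C$. Let $n=\lceil\pi/\lambda\rceil$ and
$a=\pi/n$, so that $\lambda/2\le a\le\lambda$. By \eqref{cap},
$\varphi_r^*(a)\le C/\lambda<\|\varphi_r\|_\infty/2$. Hence the set
$e=\{|\varphi_r|>\|\varphi_r\|_\infty/2\}$, which has positive measure, lies in $(-a,a)$. Define a function
$h_r$ of period $2a$ by
\[
h_r(-t)=\frac{\ZI_e(t)\sgn\varphi_r(t)}{n|e|},\qquad -a\le t<a.
\]
Then $\|h_r\|_1=1$. The function $\Phi_r(\cdot,h_r)$ also has period $2a$, so it takes the value
$\Phi_r(0,h_r)$ on every arc $\lambda(r,x)$. Splitting the integral at $|t|=a$ and using
Lemma \ref{L3}, we obtain
\begin{equation}\label{test}
m_r(h_r)\ge\Phi_r(0,h_r)\ge\frac{\|\varphi_r\|_\infty}{2n}-\frac C\pi
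\ge\frac{\lambda(r)\|\varphi_r\|_\infty}{4\pi}-C.
\end{equation}
Since $\Pi(\lambda,\varphi)=\infty$, the right side tends to infinity along a sequence $r\to1$.

Next, $|m_r(f)-m_r(g)|\le\|\varphi_r\|_\infty\|f-g\|_1$, so the sets
\[
G_N=\bigcup_{1-1/N<r<1}\{f\in L^1(\ZT):m_r(f)>N\},\qquad N=1,2,\dots,
\]
are open. If $g$ is bounded and $\varepsilon>0$, then
\[
m_r(g+\varepsilon h_r)\ge\varepsilon\,m_r(h_r)-C\|g\|_\infty ,
\]
and therefore $g+\varepsilon h_r\in G_N$ for a suitable $r$. Bounded functions are dense, so each $G_N$ is
dense. By Baire's theorem some $f$ belongs to every $G_N$, and such an $f$ satisfies \eqref{div}.
\end{proof}

\section{The case of $L^p$}

In this section and the next we replace $\lambda(r)$ by $\min\{\lambda(r),\pi\}$, which does not change
the arcs $\lambda(r,x)$, and write $\lambda=\lambda(r)$. Splitting the integral at $|t|=\lambda$ gives
\begin{equation}\label{split}
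|\Phi_r(y,g)|\le\int_{-\lambda}^{\lambda}|\varphi_r(t)g(y-t)|\,dt
+\int_\ZT\psi_{r,\lambda}(y-t)|g(t)|\,dt=S_1+S_2 .
\end{equation}
For $y\in\lambda(r,x)$, H\"older's inequality gives
\begin{equation}\label{holder}
S_1\le\|\varphi_r\|_q\Bigl(\int_{x-2\lambda}^{x+2\lambda}|g(t)|^p\,dt\Bigr)^{1/p}.
\end{equation}
Also $\lambda\|\psi_{r,\lambda}\|_\infty\le C/2$ by \eqref{cap}. So Lemma \ref{L2}, with
$d\nu=|g|\,dt$, shows that with no condition on the size of $\lambda$
\begin{equation}\label{tail}
\sup_{y\in\lambda(r,x)}S_2\to0\quad\text{if $g=f-f(x)$ and $x$ is a Lebesgue point of $f$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $g=f$ and $y\in\lambda(r,x)$. By \eqref{holder}, $S_1\le(4K\,M|f|^p(x))^{1/p}$. Every arc
$I\ni y$ satisfies $\int_I|f|\le2(|I|+\lambda)Mf(x)$. Hence Lemma \ref{L1} and \eqref{cap} give
\[
S_2\le3C\,Mf(x)\le3C\bigl(M|f|^p(x)\bigr)^{1/p}.
\]
This proves the pointwise bound. The weak type follows from the Hardy--Littlewood inequality
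$|\{Mu>s\}|\le c\|u\|_1/s$, applied to $u=|f|^p$.

The last assertion is trivial for $p=1$. For $p>1$,
\[
\|\varphi_r\|_q^q\le2\int_0^\infty\min\Bigl\{\|\varphi_r\|_\infty,\frac{\varphi_*(r)}t\Bigr\}^q dt
=2p\,\varphi_*(r)\|\varphi_r\|_\infty^{q-1}.
\]
Raising this to the power $p-1$, we get
$\|\varphi_r\|_q^p\le(2p)^{p-1}\|\varphi_r\|_\infty\varphi_*(r)^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let the upper limit be finite. For almost every $x$ the function $g=f-f(x)$ satisfies
$\int_{x-s}^{x+s}|g|^p=o(s)$ as $s\to0$. At such a point $S_1\to0$ by \eqref{holder} and $S_2\to0$ by
\eqref{tail}, uniformly in $y\in\lambda(r,x)$. With $\Phi1$ this proves convergence.

Let the upper limit be infinite. Take again $n=\lceil\pi/\lambda\rceil$ and $a=\pi/n$, and put $J=[-a,a)$.
Outside $J$ we have $|\varphi_r|\le Cn$ by \eqref{cap}, so
\[
\|\varphi_r\ZI_{\ZT\setminus J}\|_q\le(Cn)^{1/p}\|\varphi_r\|_1^{1/q}\le Cn^{1/p}.
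\]
By duality on $J$ there is a function $h_r$ of period $2a$ with $\|h_r\|_p=1$ and
\[
\int_J\varphi_r(t)h_r(-t)\,dt=n^{-1/p}\|\varphi_r\ZI_J\|_q\ge n^{-1/p}\|\varphi_r\|_q-C.
\]
Since $\|h_r\|_1\le2\pi$, Lemma \ref{L3} yields, in place of \eqref{test},
\[
m_r(h_r)\ge\Bigl(\frac{\lambda(r)}{2\pi}\Bigr)^{1/p}\|\varphi_r\|_q-3C.
\]
The functionals $m_r$ are continuous on $L^p$, and bounded functions are dense there. So the last
paragraph of the proof of Theorem \ref{T3} applies with $L^p$ in place of $L^1$.
\end{proof}

\section{The case of $L^\infty$}

\begin{proof}[Proof of Theorem \ref{T6}]
Let $\Gamma=0$, let $x$ be a Lebesgue point of $f$, and put $g=f-f(x)$. For $\varepsilon>0$ the set
$e=\{t\in[-\lambda,\lambda]:|g(y-t)|>\varepsilon\}$ has measure $o(\lambda)$, uniformly in
$y\in\lambda(r,x)$, by Chebyshev's inequality. Hence in \eqref{split}
\[
S_1\le\varepsilon C+\|g\|_\infty\int_e|\varphi_r|=\varepsilon C+o(1).
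\]
Together with \eqref{tail} and $\Phi1$ this proves the first assertion.

Now let $\Gamma>0$. The measurable subsets of $\ZT$, taken modulo null sets, form a complete metric space with
distance $|E\bigtriangleup F|$. The functional
\[
w_r(E)=\inf_{x\in\ZT}\ \OSC_{y\in\lambda(r,x)}\Phi_r(y,\ZI_E)
\]
is Lipschitz on this space, so the sets
$G_N=\bigcup_{1-1/N<r<1}\{E:w_r(E)>\Gamma-1/N\}$ are open. By Baire's theorem it remains to show
that they are dense.

Fix $N$, a set $E$, and $\delta>0$. Choose $r>1-1/N$ and a set $e$ with $|e|\le\delta\lambda$ and
$\int_e|\varphi_r|>\Gamma-\delta$. Let $n=4\lceil\pi/\lambda\rceil$ and $a=\pi/n$, so that
$\lambda/8\le a\le\lambda/4$. Replace $e$ by $e\cap[-a,a)$. By \eqref{cap} this lowers
$\int_e|\varphi_r|$ by at most $4C\delta$. Put
\[
e^\pm=e\cap\{\pm\varphi_r>0\},\qquad y_j=2aj,\qquad U=\bigcup_{j=0}^{n-1}(y_j-e).
\]
The set $U$ has period $2a$, and $|U|\le8\pi\delta$.

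Group the points $y_j$ into the pairs $\{y_{2k},y_{2k+1}\}$. Label the points of each pair $y^+$ and
$y^-$ in such a way that
$\Phi_r(y^+,\ZI_{E\setminus U})\ge\Phi_r(y^-,\ZI_{E\setminus U})$. Let $W\subset U$ be the union, over all
pairs, of the sets $y^+-e^+$ and $y^--e^-$, and let $F=(E\setminus U)\cup W$. Then
$|E\bigtriangleup F|\le8\pi\delta$.

For $-a\le t<a$ we have $y^\pm-t\in W$ exactly when $t\in e^\pm$. By Lemma \ref{L3} with $h=\ZI_U$, the
remaining values of $t$ contribute at most $8C\delta$ in modulus to $\Phi_r(y^\pm,\ZI_W)$. Therefore, for each pair,
\begin{align*}
\Phi_r(y^+,\ZI_F)-\Phi_r(y^-,\ZI_F)
&\ge\Phi_r(y^+,\ZI_W)-\Phi_r(y^-,\ZI_W)\\
&\ge\int_e|\varphi_r|-16C\delta>\Gamma-(1+20C)\delta .
\end{align*}
Every arc $\lambda(r,x)$ has length at least $8a$, so it contains both points of some pair. Thus $F\in G_N$
when $\delta$ is small, and $G_N$ is dense.
\end{proof}

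\section{Conclusion}

The arguments above replace the following steps of \cite[Chapter 1]{Thesis}.

\begin{itemize}
\item[1.] In Theorems \ref{T1} and \ref{T2}, the translated kernel was approximated by a signed sum of
indicators of intervals attached to the point $x$. Here its level arcs are integrated as they are.

\item[2.] In Theorem \ref{T3}, a series was built by induction, and its earlier and later terms were
estimated separately, the later ones by an equidistribution lemma. Here the single estimate
\eqref{test} and Baire's theorem suffice. Moreover, the test functions of \cite{Thesis} carry a sign
factor that depends on the point $x$, whereas $h_r$ does not depend on $x$. For non-negative kernels the
construction in \cite{KS} is already short, since there is no cancellation.

\item[3.] In Theorem \ref{T4}, the dyadic decompositions and the auxiliary maximal operators disappear.
The case involving $\varphi_*(r)$ reduces to H\"older's inequality by evaluating one integral.

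\item[4.] In Theorem \ref{T6}, the oscillation lemma and the iterated symmetric differences are replaced
by the choice of a label in each pair of points. Positivity, evenness and monotonicity of the kernels are
no longer required.
\end{itemize}

The Littlewood type theorems and the results on differentiation bases in Chapters 2 and 3 of
\cite{Thesis} concern separate questions and are not treated here.

\end{document}
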